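\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\numberwithin{equation}{section}

\begin{document}

\title[A sharp threshold for uniqueness in the Riemann problem]{A sharp regularity threshold for uniqueness in the Riemann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Riemann problem with small data for a strictly hyperbolic system of $n$ conservation laws, and we determine how regular the flux must be for the Liu admissible solution to be unique. Let $\omega$ be a modulus of continuity. For $n\ge 3$, uniqueness holds for all fluxes whose Jacobian matrix has modulus $\omega$ if and only if
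$$
\int_0^1 \frac{\omega(r)^2}{r^2}\,dr<+\infty .
$$
In particular, it holds in $C^{1,\alpha}$ exactly when $\alpha>1/2$. When the integral diverges, uniqueness fails even for symmetric systems and for solutions made only of rarefaction waves. For $n=2$ the endpoint behaves differently: uniqueness holds in $C^{1,\alpha}$ exactly when $\alpha\ge 1/2$. We also prove existence for Lipschitz fluxes close to a strictly hyperbolic linear one. No form of genuine nonlinearity is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{s:intro}
This paper concerns the system of conservation laws
\begin{equation}\label{e:cl}
\partial_t u+\partial_x f(u)=0,\qquad u(t,x)\in\R^n,\quad n\ge2,
\end{equation}
near a state $u^*$ where it is strictly hyperbolic, meaning that $Df(u^*)$ has $n$ distinct real eigenvalues. The book by Dafermos~\cite{D} is our general reference. The \emph{Riemann problem} consists in solving~\eqref{e:cl} with the datum
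\begin{equation}\label{e:rie}
u(0,x)=\begin{cases}u_L& x<0,\\ u_R& x>0.\end{cases}
\end{equation}
One looks for distributional solutions of the form $u(t,x)=V(x/t)$. Accordingly, by a \emph{self-similar solution} we mean a function $V:\R\to\R^n$ which has finite one-sided limits at every point, tends to $u_L$ at $-\infty$ and to $u_R$ at $+\infty$, and satisfies
\begin{equation}\label{e:F}
F'=-V\quad\text{in distributions, where}\quad F(\xi):=f(V(\xi))-\xi V(\xi).
\end{equation}
We always take $V$ right continuous. We call $V$ \emph{admissible} if each of its jumps satisfies the condition of Liu, see~\eqref{e:liu}. No bound on the total variation is imposed.

For a smooth flux and for $u_L,u_R$ close to $u^*$, the theory is complete. Lax~\cite{Lax} treated genuinely nonlinear and linearly degenerate fields, and Liu~\cite{Liu1,Liu2} allowed genuine nonlinearity to fail on hypersurfaces. General strictly hyperbolic systems were handled by Tzavaras~\cite{Tz} and by Bianchini and Bressan~\cite{BB}, see also Iguchi and LeFloch~\cite{IL}. Bianchini~\cite{B} proved that the admissible solution is unique. Self-similar solutions that are merely bounded have been studied by Elling and Roberts~\cite{ER} and, recently, by Plohr, Schecter and Marchesin~\cite{PSM}.

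All these works use at least bounded second derivatives of $f$. However, neither~\eqref{e:F} nor the Liu condition involves any derivative of $f$, and for a scalar law the convex envelope construction gives a unique solution for every Lipschitz flux. Fluxes of low regularity also occur in applications, since equations of state lose smoothness at phase transitions, see Menikoff and Plohr~\cite{MP}. The closest earlier work is by Correia, LeFloch and Thanh~\cite{CLT}, who constructed a solution for Lipschitz fluxes under a generalized assumption of genuine nonlinearity. To our knowledge, for general systems with a non-Lipschitz Jacobian matrix, uniqueness has been neither proved nor disproved. The known failures of uniqueness for smooth fluxes are of a different nature: for instance, the example of Sever~\cite{Sever} has large data, and the solutions of Chen, Vasseur and Yu~\cite{CVY} are not self-similar.

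Here we find the exact regularity at which uniqueness is lost. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega:[0,+\infty[\,\to[0,+\infty[$ that vanishes exactly at $0$. We write $f\in C^{m,\omega}$ if $f\in C^m$ and $|D^mf(u)-D^mf(u')|\le L\,\omega(|u-u'|)$ for some constant $L$. The choice $\omega(r)=r^\alpha$ gives $C^{m,\alpha}$. The relevant condition is
\begin{equation}\label{e:dini}
\int_0^1\frac{\omega(r)^2}{r^2}\,dr<+\infty .
\end{equation}

\begin{thm}\label{t:uni}
Let $f\in C^{1,\omega}$ in a neighborhood of $u^*$, and let~\eqref{e:cl} be strictly hyperbolic at $u^*$. Assume that either
\begin{enumerate}
\item $\omega$ satisfies~\eqref{e:dini}, or
\item $n=2$ and $\omega(r)=r^{1/2}$.
\end{enumerate}
Then there are neighborhoods $\mathcal U'\subseteq\mathcal U$ of $u^*$ such that, for all $u_L,u_R\in\mathcal U'$, problem~\eqref{e:cl}--\eqref{e:rie} has exactly one admissible self-similar solution with values in $\mathcal U$. In case (1), the intermediate states between the wave families and the values $F(\xi)$ are Lipschitz functions of $(u_L,u_R)$, locally uniformly in $\xi$.
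\end{thm}

In particular, in case (1) the Godunov flux $f(V(0))$ is Lipschitz continuous. The second result shows that the assumptions are sharp.

\begin{thm}\label{t:non}
Assume that either
\begin{enumerate}
\item $n\ge3$ and $\omega$ is any modulus violating~\eqref{e:dini}, or
\item $n=2$ and $\omega(r)=r^\alpha$ with $0<\alpha<1/2$.
\end{enumerate}
Then there is a flux $f\in C^{1,\omega}$, strictly hyperbolic at $0$, such that every neighborhood of $0$ contains the ranges of two distinct Lipschitz continuous self-similar solutions with the same data $u_L,u_R$. In case (1), $f$ is a gradient, and near the ranges of the two solutions it is smooth and all its fields are genuinely nonlinear.
\end{thm}

Existence, by contrast, needs no modulus of continuity at all.

\begin{thm}\label{t:ex}
Let $f$ be a Lipschitz flux satisfying Hypothesis~\ref{h:1} in Section~\ref{ss:hyp}. Then, for all $u_L,u_R\in\R^n$, problem~\eqref{e:cl}--\eqref{e:rie} has an admissible self-similar solution. Every such solution satisfies $\mathrm{TotVar}\,V\le 2n|u_R-u_L|$.
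\end{thm}

We add a few comments. First, in the H\"older scale the range of uniqueness is $\alpha\ge1/2$ for two equations and $\alpha>1/2$ for three or more. Second, the solutions in Theorem~\ref{t:non} have no shocks, so no other condition on shocks can restore uniqueness. In case (1) the system has the convex entropy $\frac12\sum u_i^2$, and both solutions conserve it. Thus the uniqueness of admissible solutions of the Cauchy problem with small total variation, proved for $C^2$ fluxes by Bressan and De Lellis~\cite{BDL}, fails in $C^{1,1/2}$. Third, Theorem~\ref{t:ex} covers small data for every strictly hyperbolic $C^1$ flux. Finally, our positive results concern self-similar solutions only, and we do not address the Cauchy problem for $C^{1,\alpha}$ fluxes with $\alpha>1/2$.

The description of the waves of one family through a convex envelope is due to Bianchini and Bressan~\cite{BB}. As in Bianchini~\cite{B} and Christoforou and Spinolo~\cite{CS}, we first exclude a change of direction within a family and then show that every admissible solution solves an envelope problem. In those papers the envelope problem is set on a center manifold and solved by contraction. Neither tool is available here. We derive the envelope problem directly from~\eqref{e:F}. We then show that the difference of two envelopes oscillates, at each scale, essentially no more than the difference of the underlying functions. This permits a dyadic estimate of the type used for the integral of Young~\cite{Young}, and it explains the exponent $1/2$. The counterexamples use the classical fact that a curve of H\"older exponent $1/2$ can enclose infinite area. For related thresholds and examples in ordinary differential equations with rough driving signals, see Davie~\cite{Davie}.

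Section~\ref{ss:hyp} fixes the normalization. Section~\ref{s:pre} describes the structure of admissible solutions and contains the proof of Theorem~\ref{t:ex}. Theorems~\ref{t:uni} and~\ref{t:non} are proved in Sections~\ref{s:uni} and~\ref{s:non}.

\subsection{Hypotheses}\label{ss:hyp}
Until the end of Section~\ref{s:uni}, $|\cdot|$ is the maximum norm on $\R^n$ or the induced matrix norm, and $\mathcal B_\rho=\{|u|\le\rho\}$.

\begin{hyp}\label{h:1}
The flux has the form $f(u)=\Lambda u+N(u)$ on $\R^n$, where $\Lambda=\diag(\lambda_1,\dots,\lambda_n)$, $\lambda_{k+1}-\lambda_k\ge4$, and
$$
|N(u)-N(u')|\le\kappa|u-u'|\qquad\text{with}\quad 0<\kappa\le \frac1{20n}.
$$
\end{hyp}

\begin{hyp}\label{h:2}
For some $0<\rho\le\kappa$, the function $N$ is of class $C^1$ on $\mathcal B_{3\rho}$, and $|DN(u)-DN(u')|\le\omega(|u-u'|)$ there. Also, $\omega(r)\ge r$ for $r\le1$.
\end{hyp}

In Theorem~\ref{t:uni} we may assume both hypotheses, with $\kappa$ as small as we wish in terms of $n$ and $\omega$. Indeed, after an affine change of the variable $u$ and a dilation of $x$, we have $u^*=0$ and $Df(0)=\Lambda$. We multiply $\omega$ by a large constant, then we fix $\kappa$, and then we choose $\rho\le\kappa$ so that $|DN|\le\kappa$ on $\mathcal B_{3\rho}$. Finally, we compose $N$ with the coordinatewise projection onto $\mathcal B_{3\rho}$. As we shall see, the Liu condition for a jump between states of $\mathcal B_\rho$ only involves states of $\mathcal B_{2\rho}$. Hence the admissible solutions with values in $\mathcal U=\mathcal B_\rho$ are unchanged. By Theorem~\ref{t:ex}, at least one exists if the data lie in $\mathcal U'=\mathcal B_{\rho/(4n+1)}$.

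\section{Preliminary results}\label{s:pre}
In this section we only assume Hypothesis~\ref{h:1}.

\subsection{Self-similar solutions and the Liu condition}
Let $V$ be a self-similar solution. Then $V$ is bounded, $F$ is Lipschitz continuous, and $F(\xi)=f(V(\xi^\pm))-\xi V(\xi^\pm)$ for every $\xi$. As in~\cite[Section 9.1]{D}, equation~\eqref{e:F} can be written as
$$
(\Lambda-\xi)\big[V(\xi')-V(\xi)\big]+N(V(\xi'))-N(V(\xi))=\int_\xi^{\xi'}\big[V(\xi')-V(\eta)\big]\,d\eta .
$$
On the set where $\min_k|\xi-\lambda_k|\ge1/2$, the left hand side has norm at least $|V(\xi')-V(\xi)|/4$. This shows first that $V$ is Lipschitz continuous on each of the $n+1$ intervals forming that set, and then that $V'=0$ there. We denote the constant values by $u^0=u_L,u^1,\dots,u^n=u_R$. These are the intermediate states in Theorem~\ref{t:uni}.

Whenever we work with a single family $k$, we assume $\lambda_k=0$. This amounts to replacing $f(u)$ with $f(u)-\lambda_ku$ and $\xi$ with $\xi-\lambda_k$. We write $u=(v,y)$, where $v=u_k$ and $y=u^\perp$ collects the other components. Similarly, $f=(f_k,f^\perp)$ and $V=(v(\xi),y(\xi))$. For $|\xi|\le1$ the diagonal matrix
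$$
E(\xi)=(\Lambda^\perp-\xi)^{-1}
$$
has norm at most $1/3$. By the contraction principle, for $|\xi|\le 1$ and $c\in\R$ there is a unique $Y=Y(\xi,c)$ such that
\begin{equation}\label{e:Y}
f^\perp(c,Y)-\xi Y=F^\perp(\xi),
\end{equation}
and $Y$ is locally Lipschitz continuous. We measure the defect in the remaining equation by
\begin{equation}\label{e:K}
K(\xi,c)=f_k\big(c,Y(\xi,c)\big)-\xi c-F_k(\xi).
\end{equation}
By construction,
\begin{equation}\label{e:K0}
y(\xi^\pm)=Y(\xi,v(\xi^\pm)),\qquad K(\xi,v(\xi^\pm))=0 .
\end{equation}

\begin{lemma}\label{l:K}
We have $|Y(\xi,c)-Y(\xi,c')|\le\frac\kappa3|c-c'|$. For every $c$ and a.e.\ $\xi\in[-1,1]$,
\begin{equation}\label{e:dK}
|\partial_\xi Y(\xi,c)|\le\frac\kappa6|v(\xi)-c|,\qquad
\big|\partial_\xi K(\xi,c)-(v(\xi)-c)\big|\le\frac12|v(\xi)-c| .
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from $Y=E(\xi)[F^\perp(\xi)-N^\perp(c,Y)]$. Together with~\eqref{e:K0}, it gives $|Y(\xi,c)-y(\xi)|\le\frac\kappa3|v(\xi)-c|$. We differentiate~\eqref{e:Y} and~\eqref{e:K} for fixed $c$:
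$$
(\Lambda^\perp-\xi)\partial_\xi Y+\partial_\xi\big[N^\perp(c,Y)\big]=Y-y(\xi),\qquad
\partial_\xi K=v(\xi)-c+\partial_\xi\big[N_k(c,Y)\big].
$$
Since $|\partial_\xi[N(c,Y)]|\le\kappa|\partial_\xi Y|$ a.e., we obtain~\eqref{e:dK}.
\end{proof}

Let $Y^-$ and $K^-$ be the functions associated with a constant solution $V\equiv u^-=(v^-,y^-)$. A state $(c,y)$ with $c\ne v^-$ is joined to $u^-$ by a Rankine--Hugoniot jump of speed $\xi\in[-1,1]$ exactly when $y=Y^-(\xi,c)$ and $K^-(\xi,c)=0$. By Lemma~\ref{l:K}, $|Y^-(\xi,c)-y^-|\le\frac\kappa3|c-v^-|$. Also, the function $\xi\mapsto K^-(\xi,c)/(c-v^-)$ is strictly decreasing and differs from $-\xi$ by at most $\kappa$. It therefore has exactly one zero $\sigma(u^-,c)$. Thus the $k$-Hugoniot locus of $u^-$ is a curve parameterized by $c$, as in the smooth case.

A jump of speed $\xi$ from $u^-$ on the left to $u^+=(v^+,y^+)$ on the right satisfies the \emph{Liu condition} if
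\begin{equation}\label{e:liu}
\xi\le\sigma(u^-,c)\quad\text{for every $c$ strictly between $v^-$ and $v^+$.}
\end{equation}
If this is a jump of $V$ at the point $\xi$, then $K(\xi,\cdot)=K^-(\xi,\cdot)$. Hence~\eqref{e:liu} is equivalent to
\begin{equation}\label{e:liuK}
\big[v(\xi^+)-v(\xi^-)\big]\,K(\xi,c)\ge0\quad\text{for every $c$ between $v(\xi^-)$ and $v(\xi^+)$.}
\end{equation}

\begin{lemma}\label{l:mon}
If $V$ is admissible, then $v$ is monotone on $[-1,1]$.
\end{lemma}

\begin{proof}
Otherwise there are $\xi_1<\xi_2<\xi_3$ and $c$ such that $v(\xi_2)$ lies strictly on one side of $c$, while $v(\xi_1)$ and $v(\xi_3)$ lie strictly on the other. Say $v(\xi_2)>c$, the other case being symmetric. Set
$$
a=\sup\{\xi<\xi_2:\ v(\xi)\le c\},\qquad b=\inf\{\xi>\xi_2:\ v(\xi)\le c\}.
$$
By right continuity $a<b$. Since $v>c$ on $]a,b[$, estimate~\eqref{e:dK} gives $K(b,c)>K(a,c)$. On the other hand, either $c\in\{v(a^-),v(a^+)\}$ or $v(a^-)<c<v(a^+)$. Hence $K(a,c)\ge0$ by~\eqref{e:K0} and~\eqref{e:liuK}. Likewise $v(b^+)\le c\le v(b^-)$, so that $K(b,c)\le0$. This is a contradiction.
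\end{proof}

\subsection{Wave fans}
Let $s\in\R$ and write $s=\nu S$, with $S\ge0$ and $\nu=\pm1$. A \emph{$k$-fan of strength $s$} is a $1$-Lipschitz curve $\gamma:[0,S]\to\R^n$ such that, almost everywhere,
\begin{equation}\label{e:fan}
\left\{
\begin{array}{l}
\gamma_k'=\nu,\\[2pt]
(f^\perp\circ\gamma)'=\sigma\,(\gamma^\perp)',\\[2pt]
\sigma=(\conv G)',\quad\text{where } G=\nu f_k\circ\gamma .
\end{array}
\right.
\end{equation}
Here $\conv G$ is the convex envelope of $G$ on $[0,S]$. It is the only continuous convex minorant of $G$ that agrees with $G$ at $0$ and $S$ and is affine on each interval where it is smaller than $G$. Since $G(\tau)-\lambda_k\tau$ is $\kappa$-Lipschitz and $(\Lambda^\perp-\sigma)(\gamma^\perp)'=-(N^\perp\circ\gamma)'$, every fan satisfies
\begin{equation}\label{e:fanb}
|\sigma-\lambda_k|\le\kappa,\qquad |(\gamma^\perp)'|\le\kappa/3 .
\end{equation}
Integrating~\eqref{e:fan}, we get
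\begin{equation}\label{e:H}
H(\tau):=f(\gamma(0))+\int_0^\tau\sigma\gamma'=f(\gamma(\tau))-\nu\,(G-\conv G)(\tau)\,e_k .
\end{equation}
We denote by $\tau(\xi)$ the length of the interval $\{\sigma\le\xi\}$.

\begin{lemma}\label{l:fan}
A function $V$ is an admissible self-similar solution if and only if there are states $u^0=u_L,\dots,u^n=u_R$ and, for each $k$, a $k$-fan $\gamma^k$ from $u^{k-1}$ to $u^k$ such that
\begin{equation}\label{e:rep}
V(\xi)=u_L+\sum_{k=1}^n\big[\gamma^k(\tau^k(\xi))-u^{k-1}\big].
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1.} Let $V$ be admissible and fix $k$. By Lemma~\ref{l:mon} and the symmetry $V\mapsto-V$, $f(u)\mapsto-f(-u)$, we may assume that $v$ is nondecreasing on $[-1,1]$. Let $S=v(1)-v(-1)$. For $\tau\in[0,S]$ set
$$
c(\tau)=v(-1)+\tau,\qquad \sigma(\tau)=\inf\{\xi\in[-1,1]:v(\xi)\ge c(\tau)\},
$$
and $\gamma(\tau)=\big(c(\tau),Y(\sigma(\tau),c(\tau))\big)$. By Lemma~\ref{l:K}, if $v$ stays between $c$ and $c'$ on $]\xi,\xi'[$, then
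$$
|Y(\xi',c')-Y(\xi,c)|\le\kappa|c'-c| .
$$
It follows that $\gamma$ is $1$-Lipschitz. Taking $c=c'$, we also get $V(\xi)=\gamma(v(\xi)-v(-1))=\gamma(\tau(\xi))$.

By~\eqref{e:Y} and~\eqref{e:K},
$$
\tilde H(\tau):=F(\sigma(\tau))+\sigma(\tau)\gamma(\tau)=f(\gamma(\tau))-K(\sigma(\tau),c(\tau))\,e_k .
$$
For $\tau<\tau'$, equation~\eqref{e:F} gives
$$
\tilde H(\tau')-\tilde H(\tau)-\sigma(\tau)\big[\gamma(\tau')-\gamma(\tau)\big]=\int_{\sigma(\tau)}^{\sigma(\tau')}\big[\gamma(\tau')-V(\eta)\big]\,d\eta .
$$
In the integral, $V(\eta)\in\gamma([\tau,\tau'])$, so the right hand side has norm at most $(\sigma(\tau')-\sigma(\tau))(\tau'-\tau)$. Hence $\tilde H$ is Lipschitz continuous and $\tilde H'=\sigma\gamma'$ a.e. This gives the second line of~\eqref{e:fan}, and it shows that $\tilde H_k$ is convex with derivative $\sigma$. By~\eqref{e:K0} and~\eqref{e:liuK}, $\tilde H_k\le f_k\circ\gamma$. Equality holds unless $c(\tau)$ lies strictly inside a jump of $v$, and $\sigma$ is locally constant at such points. Therefore $\tilde H_k=\conv(f_k\circ\gamma)$, and $\gamma$ is a fan.

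{\sc Step 2.} Conversely, let $V$ be given by~\eqref{e:rep}. It is enough to consider $|\xi-\lambda_k|\le1$, where $V(\xi)=\gamma(\tau(\xi))$ with $\gamma=\gamma^k$. Either $\tau(\xi)\in\{0,S\}$, or $\conv G$ is not affine near $\tau(\xi)$. In both cases $G=\conv G$ at $\tau(\xi)$. By~\eqref{e:H},
\begin{equation}\label{e:FH}
F(\xi)=(H-\xi\gamma)(\tau(\xi))=f(\gamma(0))-\xi\gamma(0)+\int_0^S\min\{\sigma-\xi,0\}\,\gamma' .
\end{equation}
Hence $F'=-V$. If $V$ jumps at $\xi$, then $H-\xi\gamma\equiv F(\xi)$ on $[\tau(\xi^-),\tau(\xi)]$. On that interval~\eqref{e:H} gives $\gamma^\perp=Y(\xi,\gamma_k)$ and $K(\xi,\gamma_k)=\nu(G-\conv G)$. This proves~\eqref{e:liuK}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:ex}}
Let $m=|u_R-u_L|$, and let $s=(s_1,\dots,s_n)$ be the strengths of the fans of an admissible solution. By~\eqref{e:fanb}, $|u_R-u_L-s|\le n\kappa|s|$. Hence $|s|\le2m$ and $\mathrm{TotVar}\,V\le2nm$.

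A fan need not be determined by its initial point and its strength, so we construct all the fans at once. Let $\mathcal X$ be the set of pairs $(s,w)$, where $|s|\le2m$ and $w=(w^k_j)_{j\ne k}$ is a family of $2m$-Lipschitz real functions on $[0,1]$ vanishing at $0$. This set is convex and compact in the uniform topology. For $L\ge0$ and a continuous function $\phi$, put
$$
\pi_L\phi(t)=\min_{t'\in[0,1]}\big\{\phi(t')+L|t-t'|\big\}-\min_{t'\in[0,1]}\big\{\phi(t')+Lt'\big\}.
$$
The function $\pi_L\phi$ is $L$-Lipschitz and vanishes at $0$. It equals $\phi$ if $\phi$ has these two properties, and it depends continuously on $(L,\phi)$.

Given $(s,w)\in\mathcal X$, define consecutive curves $c^1,\dots,c^n:[0,1]\to\R^n$, starting from $u_L$, by
$$
c^k_k(t)=c^k_k(0)+s_kt,\qquad c^k_j(t)=c^k_j(0)+\pi_{|s_k|}w^k_j(t)\quad(j\neq k).
$$
If $s_k=0$, set $\tilde w^k=0$. Otherwise set
$$
\sigma^k=\big(\conv\,[s_k^{-1}f_k\circ c^k]\big)',\qquad \tilde w^k_j(t)=\int_0^t\frac{(N_j\circ c^k)'}{\sigma^k-\lambda_j}.
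$$
Finally, let $\tilde s_j=(u_R-u_L)_j-\sum_{k\ne j}\tilde w^k_j(1)$. We have $|\sigma^k-\lambda_k|\le\kappa$, so $\tilde w^k_j$ is $\kappa|s_k|$-Lipschitz and $(\tilde s,\tilde w)\in\mathcal X$.

The map $(s,w)\mapsto(\tilde s,\tilde w)$ is continuous. At a point where $s_k=0$, the continuity of $\tilde w^k$ follows from the last bound. At a point where $s_k\ne0$, along any approximating sequence the envelopes converge uniformly. Hence $\sigma^k$ converges boundedly a.e., while $(N_j\circ c^k)'$ converges weakly$^*$ in $L^\infty$, and so $\tilde w^k$ converges.

By the Schauder theorem there is a fixed point. At this point $\pi_{|s_k|}w^k_j=w^k_j$ and $c^n(1)=u_R$. After the change of variable $\tau=|s_k|t$, each $c^k$ is a $k$-fan. We conclude by Lemma~\ref{l:fan}. \qed

\section{Proof of Theorem~\ref{t:uni}}\label{s:uni}
We assume Hypotheses~\ref{h:1} and~\ref{h:2}. The letter $C$ denotes constants depending only on $n$, and $\kappa$ is small. By~\eqref{e:fanb}, the fans of a solution with values in $\mathcal B_\rho$ have length $S\le2\rho$ and lie in $\mathcal B_{2\rho}$. We only consider such fans.

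Let $\gamma_1,\gamma_2$ be two $k$-fans, with strengths $s_i=\nu S_i$ of the same sign and $0<S_1\le S_2$. The subscripts $1,2$ now label the two fans. As before, $\lambda_k=0$. On $[0,S_1]$ we set
\begin{gather*}
D=\gamma_1-\gamma_2,\qquad z=D^\perp,\qquad R=N\circ\gamma_1-N\circ\gamma_2,\\
Q=G_1-G_2=\nu R_k,\qquad P=\conv G_1-\conv G_2 ,
\end{gather*}
where $\conv G_i$ is computed on $[0,S_i]$. The $k$-th component of $D$ is constant, $|Q|\le|R|\le\kappa|D|$, and $P'=\sigma_1-\sigma_2$. Since $G_2-\conv G_2$ is $2\kappa$-Lipschitz and vanishes at $S_2$,
\begin{equation}\label{e:ends}
P(0)=Q(0),\qquad |P(S_1)-Q(S_1)|\le2\kappa|s_1-s_2| .
\end{equation}
Subtracting the equations $(\Lambda^\perp-\sigma_i)(\gamma_i^\perp)'=-(N^\perp\circ\gamma_i)'$, we obtain
\begin{equation}\label{e:z}
z'=-E(\sigma_1)(R^\perp)'+aP',
\end{equation}
where
\begin{equation}\label{e:a}
a=E(\sigma_1)(\gamma_2^\perp)'=-\nu E(\sigma_1)\big[\Lambda^\perp-\sigma_2+D_yN^\perp(\gamma_2)\big]^{-1}\partial_vN^\perp(\gamma_2),\qquad |a|\le\kappa .
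\end{equation}
Let $\osc_J\phi$ denote the diameter of $\phi(J)$. The supremum and the total variation of $E(\sigma_1)$ add up to less than $1$. Hence an integration by parts gives
\begin{equation}\label{e:parts}
\Big|\int_\tau^{\tau'}E(\sigma_1)(R^\perp)'\Big|\le\osc_{[\tau,\tau']}R .
\end{equation}
The difficulty lies in the term $aP'$, because $\|P'\|_{L^1}$ cannot be bounded linearly in $D$.

\subsection{A comparison result for convex envelopes}

\begin{lemma}\label{l:env}
The function $P$ is convex on each interval where $P>Q$ and concave on each interval where $P<Q$. Moreover,
\begin{equation}\label{e:max}
\sup|P|\le\kappa\sup|D|+2\kappa|s_1-s_2| .
\end{equation}
If a closed interval $I\subseteq[0,S_1]$ is divided into finitely many closed intervals $J$ with disjoint interiors, then
\begin{equation}\label{e:env}
\sum_J\osc_JP\le5\sum_J\osc_JQ+8\sup_I|P| .
\end{equation}
\end{lemma}

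\begin{proof}
Where $P>Q$, we have $G_2-\conv G_2>G_1-\conv G_1\ge0$. Hence $\conv G_2$ is affine and $P$ is convex. The case $P<Q$ is symmetric. Together with~\eqref{e:ends}, this gives~\eqref{e:max}.

Let $\mathcal Z=\{\tau\in I:P(\tau)=Q(\tau)\}$. On a component of $I\setminus\mathcal Z$, the variation of $P$ is at most twice its oscillation. At most two components contain an endpoint of $I$, and the variation of $P$ on them totals at most $8\sup_I|P|$. Call the other components \emph{inner}. If $]\tau,\tau'[$ is inner and $P>Q$ there, then
$$
\min_{[\tau,\tau']}Q\le P\le\max\{Q(\tau),Q(\tau')\}\quad\text{on }[\tau,\tau'] .
$$
A symmetric bound holds if $P<Q$. In both cases $P([\tau,\tau'])\subseteq Q([\tau,\tau'])$.

Let $J^*$ be the convex hull of $J\cap\mathcal Z$. Then $P(J^*)\subseteq Q(J^*)$, and so
$$
\osc_JP\le\osc_JQ+\int_{J\setminus J^*}|P'| .
$$
An inner component that meets $J\setminus J^*$ contains a division point. The variation of $P$ on it is at most twice the sum of $\osc_{J'}Q$ over the intervals $J'$ that it meets. Each $J'$ meets at most two components containing division points. Summing over $J$, we get~\eqref{e:env}.
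\end{proof}

\subsection{The oscillation estimate}
On $]0,S_1[$ consider the positive measure $\mu=d\tau+d\sigma_1+d\sigma_2$. Its total mass is at most $2\rho+4\kappa\le6\kappa$.

\begin{lemma}\label{l:key}
Let $I\subseteq[0,S_1]$ be a closed interval of positive length. Set
$$
\ell=\mu(\operatorname{int}I),\qquad \omega_i=\omega(2^{-i}\ell),\qquad\theta=\sum_{i\ge0}\omega_i,\qquad M=\sup_I|D|+\sup_I|P| .
$$
If $\theta\le1$, then for every integer $m\ge1$
\begin{equation}\label{e:key}
\osc_Iz\le C\Big(\kappa+\theta+\sum_{i<m}2^i\omega_i^2\Big)M+C\sum_{i\ge m}\omega_i .
\end{equation}
\end{lemma}

\begin{proof}
{\sc Step 1.} We split $I$ at a median of the restriction of $\mu$ to its interior, and we iterate. This produces nested partitions $\mathcal P_j$ of $I$ into $2^j$ closed intervals $J$ with $\mu(\operatorname{int}J)\le2^{-j}\ell$. Put
$$
O_j(\phi)=\sum_{J\in\mathcal P_j}\osc_J\phi,\qquad \Sigma=\sum_{i\ge0}\omega_i\,O_{i+1}(P).
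$$
Since $O_i(P)\le\int_I|P'|\le1$, the sum $\Sigma$ is finite.

We can write $R=BD$, where $B=\int_0^1DN(\gamma_2+tD)\,dt$. The curves $\gamma_2+tD$ are $1$-Lipschitz, so $\osc_JB\le\omega_j$ for $J\in\mathcal P_j$. Also, $|B|\le\kappa$. Together with~\eqref{e:env}, this gives
\begin{equation}\label{e:O1}
O_j(R)\le\kappa O_j(z)+2^j\omega_jM,\qquad O_j(P)\le5O_j(R)+8M .
\end{equation}

{\sc Step 2.} By~\eqref{e:a}, $a$ is a Lipschitz function of $(\sigma_1,\sigma_2,DN(\gamma_2))$. Since $\omega(r)\ge r$, the essential oscillation of $a$ on each $J\in\mathcal P_i$ is at most $C\omega_i$. Let $a_i$ be the function that equals the mean value of $a$ on each $J\in\mathcal P_i$. Then $|a_i|\le\kappa$, $|a_{i+1}-a_i|\le C\omega_i$, and
$$
a=a_j+\sum_{i\ge j}(a_{i+1}-a_i)\quad\text{in }L^\infty(I).
$$
The function $a_{i+1}-a_i$ is constant on each interval of $\mathcal P_{i+1}$. Hence, for $[\tau,\tau']\subseteq J\in\mathcal P_j$,
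$$
\Big|\int_\tau^{\tau'}aP'\Big|\le\kappa\osc_JP+C\sum_{i\ge j}\omega_i\sum_{J'\in\mathcal P_{i+1},\,J'\subseteq J}\osc_{J'}P .
$$
By~\eqref{e:z} and~\eqref{e:parts}, it follows that
\begin{equation}\label{e:O2}
O_j(z)\le O_j(R)+\kappa O_j(P)+C\Sigma .
\end{equation}

{\sc Step 3.} Since $\kappa$ is small,~\eqref{e:O1} and~\eqref{e:O2} imply
\begin{equation}\label{e:O3}
O_j(z)\le C\big(2^j\omega_jM+\kappa M+\Sigma\big),\qquad O_j(P)\le C\big(2^j\omega_jM+M+\kappa\Sigma\big).
\end{equation}
In the sum defining $\Sigma$, we use the second bound for $i<m$ and $O_{i+1}(P)\le1$ for $i\ge m$. We find
$$
\Sigma\le C\Big(\theta+\sum_{i<m}2^i\omega_i^2\Big)M+C\kappa\theta\,\Sigma+\sum_{i\ge m}\omega_i .
$$
The middle term can be absorbed in the left hand side. The first bound in~\eqref{e:O3}, with $j=0$, now gives~\eqref{e:key}.
\end{proof}

\subsection{Conclusion of the proof}
Existence was established in Section~\ref{ss:hyp}, as a consequence of Theorem~\ref{t:ex}. We treat the two cases of the uniqueness statement separately.

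\subsubsection{Moduli satisfying~\eqref{e:dini}}
We apply Lemma~\ref{l:key} with $I=[0,S_1]$. The monotonicity of $\omega$ and the Cauchy--Schwarz inequality give
$$
\sum_{i\ge0}2^i\omega_i^2\le2\ell\int_0^{2\ell}\frac{\omega(r)^2}{r^2}\,dr\le12\kappa\int_0^1\frac{\omega(r)^2}{r^2}\,dr,\qquad \theta^2\le2\sum_{i\ge0}2^i\omega_i^2 .
$$
Fix $\beta\in\,]0,1/5]$. Letting $m\to\infty$ in~\eqref{e:key}, we get $\osc_Iz\le\beta M$, provided that $\kappa\le\beta$ is small enough in terms of $n,\omega,\beta$. By~\eqref{e:max}, $M\le2(|D(0)|+\osc_Iz+|s_1-s_2|)$. Hence
\begin{equation}\label{e:M}
M\le4\big(|D(0)|+|s_1-s_2|\big).
\end{equation}
Using~\eqref{e:fanb} on $[S_1,S_2]$, we deduce that
\begin{equation}\label{e:end}
\big|\gamma_1(S_1)-\gamma_2(S_2)-D(0)-(s_1-s_2)e_k\big|\le5\beta\big(|D(0)|+|s_1-s_2|\big).
\end{equation}
Inequality~\eqref{e:end} also holds when $s_1s_2\le0$. In that case it follows directly from~\eqref{e:fanb}, because $|s_1|+|s_2|=|s_1-s_2|$.

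Now let $V,\tilde V$ be admissible solutions with values in $\mathcal B_\rho$, possibly with different data. Let $\Delta^k=u^k-\tilde u^k$, and let $d\in\R^n$ be the difference of their vectors of strengths. By Lemma~\ref{l:fan} and~\eqref{e:end},
$$
|\Delta^k-\Delta^{k-1}-d_ke_k|\le5\beta\big(|\Delta^{k-1}|+|d|\big),\qquad k=1,\dots,n .
$$
Induction gives $|\Delta^k|\le C(|\Delta^0|+|d|)$, and summation gives $|\Delta^n-\Delta^0-d|\le C\beta(|\Delta^0|+|d|)$. Choosing $\beta$ small in terms of $n$, we conclude that
\begin{equation}\label{e:lip}
|d|+\max_k|\Delta^k|\le C\big(|u_L-\tilde u_L|+|u_R-\tilde u_R|\big).
\end{equation}
If the data agree, then~\eqref{e:lip} and~\eqref{e:M} show that the fans agree, so $V=\tilde V$.

It remains to estimate $F(\xi)-\tilde F(\xi)$. By~\eqref{e:lip}, it suffices to consider $|\xi-\lambda_k|\le1$. We return to the notation for two $k$-fans. If $s_1s_2\le0$, the estimate follows from the last expression in~\eqref{e:FH}. Otherwise, we must compare $(H_i-\xi\gamma_i)(\tau_i)$ for $i=1,2$, where $\tau_i=\tau_i(\xi)$. By~\eqref{e:H}, the two functions $H_i-\xi\gamma_i$ differ by at most $(|\Lambda|+2)M$ at the point $\min\{\tau_1,\tau_2\}$. At the points of $[0,S_1]$ between $\tau_1$ and $\tau_2$, the number $\xi$ lies between $\sigma_1$ and $\sigma_2$, and $P'$ has a fixed sign. Hence the remaining increment $\int(\sigma_i-\xi)\gamma_i'$ has norm at most $2\sup|P|+2|s_1-s_2|$. We conclude by~\eqref{e:M} and~\eqref{e:lip}.

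\subsubsection{The endpoint case for two equations}
Here $\omega(r)=Lr^{1/2}$ for some $L\ge1$. The series $\sum2^i\omega_i^2$ diverges, but slowly enough for an argument of Osgood type.

\begin{lemma}\label{l:crit}
If two $k$-fans start at the same point, then
$$
|\gamma_1^\perp(S_1)-\gamma_2^\perp(S_2)|\le9\kappa|s_1-s_2| .
$$
If in addition $s_1=s_2$, they coincide.
\end{lemma}

\begin{proof}
The case $s_1s_2\le0$ follows from~\eqref{e:fanb}. Otherwise we use the notation above, with $D(0)=0$. Let $Z(\tau)=\max_{[0,\tau]}|z|$, so that $|Q|\le|R|\le\kappa Z$. By~\eqref{e:fanb}, both claims follow once we prove
\begin{equation}\label{e:Z}
Z(S_1)\le8\kappa|s_1-s_2| .
\end{equation}

{\sc Step 1.} Suppose that $|P(\tau_*)|>Z(\tau_*)$ for some $\tau_*$. Say $P(\tau_*)>0$, the other sign being symmetric. Let $\tau_-<\tau_*\le\tau_+$ be the endpoints of the component of $\{P>Q\}$ containing $\tau_*$. Then $P(\tau_-)=Q(\tau_-)<P(\tau_*)$. By Lemma~\ref{l:env}, $P$ is convex on this component, and hence increasing on $[\tau_*,\tau_+]$. From~\eqref{e:z}--\eqref{e:parts} we get
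$$
Z(\tau_+)\le Z(\tau_*)+2\kappa Z(\tau_+)+\kappa P(\tau_+).
$$
Hence $Z(\tau_+)\le2P(\tau_+)$ and $|Q(\tau_+)|\le P(\tau_+)/2$. In particular $P(\tau_+)>Q(\tau_+)$, which forces $\tau_+=S_1$. Now~\eqref{e:ends} gives $P(S_1)\le4\kappa|s_1-s_2|$, and~\eqref{e:Z} follows.

{\sc Step 2.} Suppose instead that $|P|\le Z$ on $[0,S_1]$. We claim that $Z(S_1)=0$. If not, for every large $m$ let $t_m$ be the first point where $|z|=2^{-m}$. Let $I_m=[t_{m+1},t_m]$ and $\ell_m=\mu(\operatorname{int}I_m)$. On $I_m$ we have $\osc z\ge2^{-m-1}$ and $M\le2^{1-m}$. Since $\sum\ell_m<\infty$, we have $\ell_m\to0$ and $\liminf m\ell_m=0$. For large $m$ we apply~\eqref{e:key} on $I_m$, with $2m$ in place of $m$ and $\omega_i=L\ell_m^{1/2}2^{-i/2}$. After multiplication by $2^m$, it reads
$$
\tfrac12\le C\big(\kappa+L\ell_m^{1/2}+L^2m\ell_m\big).
$$
Along a subsequence this yields $1/2\le C\kappa$, which is false for small $\kappa$.
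\end{proof}

Let $V,\tilde V$ be admissible solutions with the same data, and let $(\Delta_1,\Delta_2)=u^1-\tilde u^1$. Their $1$-fans start at $u_L$, so $|\Delta_2|\le9\kappa|\Delta_1|$. If $\gamma$ is a fan for $f$, then $\gamma(S-\cdot)$ is a fan for $-f$, with speed $-\sigma(S-\cdot)$. Thus Lemma~\ref{l:crit} also applies to the reversed $2$-fans, which start at $u_R$. It gives $|\Delta_1|\le9\kappa|\Delta_2|$. Therefore $u^1=\tilde u^1$, and the last assertion of the lemma yields $V=\tilde V$. \qed

\section{Proof of Theorem~\ref{t:non}}\label{s:non}
In this section $|\cdot|$ is the Euclidean norm. We denote by $\|\cdot\|_{m,\omega}$ the usual norm of $C^{m,\omega}$.

\subsection{Systems of three or more equations}
Let $\omega$ violate~\eqref{e:dini}. The function $\omega(r)/r$ is nonincreasing, so it tends to $+\infty$ as $r\to0$. We construct a gradient flux with a $2$-rarefaction curve that is almost straight, but along which nearby $2$-rarefaction curves make half a turn. This reverses the orientation of the map from wave strengths to right states. The twist is supplied by the following lemma. Its proof uses a choice of scales that goes back to Oskolkov~\cite{Osk}.

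\begin{lemma}\label{l:area}
For every open interval $I$ and every $\e>0$ there is $X\in C_c^\infty(I;\mathbb C)$ such that $\|X\|_{0,\omega}\le\e$ and $\frac12\int\operatorname{Im}(\bar XX')=\pi$.
\end{lemma}

\begin{proof}
Let $d_0=1$, and let $d_{j+1}$ be the largest $r>0$ such that
$$
\omega(r)\le\omega(d_j)/2\qquad\text{and}\qquad\omega(r)/r\ge2\omega(d_j)/d_j .
$$
Then $d_{j+1}\le d_j/4$, and one of the two inequalities is an equality at $d_{j+1}$. Put $c_j=\omega(d_j)$. The integral of $\omega^2/r^2$ over $[d_{j+1},d_j]$ is at most $4c_{j+1}^2/d_{j+1}$ if the first is an equality, and at most $4c_j^2/d_j$ if the second is. Hence $\sum c_j^2/d_j=+\infty$. Summing two geometric series, we also get
$$
\sum_jc_j\min\{2,r/d_j\}\le6\,\omega(r).
$$
Fix a real nonzero $\chi\in C_c^\infty(I)$, and let $X_m(\xi)=\chi(\xi)\sum_{j\le m}c_je^{i\xi/d_j}$. The last inequality shows that $\|X_m\|_{0,\omega}$ is bounded uniformly in $m$. Moreover,
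$$
\int\operatorname{Im}(\bar X_mX_m')=\sum_{j,l\le m}\frac{c_jc_l}{d_j}\int\chi^2\cos\big((d_j^{-1}-d_l^{-1})\xi\big)\,d\xi .
$$
For $j\ne l$, an integration by parts bounds the last integral by a constant times $d_j$. Since $\sum c_j<\infty$, these terms have a bounded sum. The sum of the diagonal terms tends to $+\infty$. A suitable small multiple of $X_m$, with $m$ large, has the required properties.
\end{proof}

Let $\varphi_0(u)=(u_3^2-u_1^2)/2+u_2^3/6$, so that $D^2\varphi_0=\diag(-1,u_2,1)$.

\begin{lemma}\label{l:block}
Let $0<b\le1/16$, and let $\Omega_b\subseteq\R^3$ be the open ball with center $be_2$ and radius $b/2$. There are functions $\psi$ supported in $\Omega_b$, with $\|\psi\|_{2,\omega}$ arbitrarily small, such that $f=\nabla(\varphi_0+\psi)$ has two distinct Lipschitz self-similar solutions with the same data and with values in $\Omega_b$. Near their ranges, $f$ is smooth and genuinely nonlinear.
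\end{lemma}

\begin{proof}
In this proof $\e>0$ is small, and $C$ may depend on $b$ and $\omega$, but not on $\e$.

{\sc Step 1.} We prescribe a curve and the Jacobian matrix along it. Let $S=b/8$, and let $X=X_1+iX_2$ be given by Lemma~\ref{l:area} on $]b,b+S[$. For $\xi\in[b-S,b+2S]$, set
$$
T(\xi)=\Big(X_1\sqrt{1-|X|^2/4},\ 1-|X|^2/2,\ X_2\sqrt{1-|X|^2/4}\Big),\qquad\Gamma(\xi)=be_2+\int_b^\xi T .
$$
The map $X\mapsto T$ is Lambert's area preserving chart of the unit sphere. On $[b,b+S]$, $T$ is therefore a loop based at $e_2$ that encloses the signed area $\pm\pi$, counted with multiplicity. Parallel transport on the sphere along a loop is the rotation by the enclosed area. Hence, along $T$, it is minus the identity of $e_2^\perp$.

Let $\Pi=\mathrm{Id}-T\otimes T$ and
$$
A(\xi)=\xi\,\mathrm{Id}+\Pi\,\diag(-1-\xi,0,1-\xi)\,\Pi,\qquad B(\xi)=A(\xi)-D^2\varphi_0(\Gamma(\xi)).
$$
The matrix $A$ is symmetric, $AT=\xi T$, and $A=\diag(-1,\xi,1)$ wherever $T=e_2$. The function $B$ is smooth and $\|B\|_{0,\omega}\le C\e$.

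{\sc Step 2.} We realize $B$ as a Hessian matrix. Put $p(\xi)=\int_b^\xi BT$ and $q(\xi)=\int_b^\xi p\cdot T$, and consider the polynomials
$$
\mathcal T_\xi(u)=q(\xi)+p(\xi)\cdot(u-\Gamma(\xi))+\tfrac12(u-\Gamma(\xi))\cdot B(\xi)(u-\Gamma(\xi)).
$$
We have
\begin{align*}
p(\xi')-\nabla\mathcal T_\xi(\Gamma(\xi'))&=\int_\xi^{\xi'}\big[B(\eta)-B(\xi)\big]T(\eta)\,d\eta,\\
q(\xi')-\mathcal T_\xi(\Gamma(\xi'))&=\int_\xi^{\xi'}\big[p(\eta)-\nabla\mathcal T_\xi(\Gamma(\eta))\big]\cdot T(\eta)\,d\eta .
\end{align*}
The distance $r=|\Gamma(\xi')-\Gamma(\xi)|$ is comparable with $|\xi'-\xi|$. Hence, for $l=0,1,2$,
$$
|D^l\mathcal T_\xi(\Gamma(\xi))|\le C\e,\qquad|D^l(\mathcal T_{\xi'}-\mathcal T_\xi)(\Gamma(\xi'))|\le C\e\,r^{2-l}\omega(r).
$$
The Whitney--Glaeser extension theorem (\cite{Gl}, see also~\cite[Chapter VI]{Stein}) states that, under these conditions, there is a function $\psi_1$ on $\R^3$ with $\|\psi_1\|_{2,\omega}\le C\e$ whose second order Taylor polynomial at each $\Gamma(\xi)$ is $\mathcal T_\xi$.

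{\sc Step 3.} We make the flux smooth and genuinely nonlinear near $\Gamma_0=\Gamma([b,b+S])$. For $u$ near $\Gamma_0$, define $\xi(u)$ by $\Gamma_2(\xi(u))=u_2$, and let $\zeta(u)=u-\Gamma(\xi(u))$. For $L>0$ set
$$
\psi_2(u)=\mathcal T_{\xi(u)}(u)+L\big(\zeta_1(u)^3+\zeta_3(u)^3\big).
$$
This function is smooth. Since $\partial_\xi\mathcal T_\xi(u)=\frac12(u-\Gamma(\xi))\cdot B'(\xi)(u-\Gamma(\xi))$, its second order Taylor polynomial at $\Gamma(\xi)$ is also $\mathcal T_\xi$.

Let $\lambda_1(u)<\lambda_2(u)<\lambda_3(u)$ be the eigenvalues of $D^2(\varphi_0+\psi_2)$, with unit eigenvectors $r_i$ close to $e_i$. On $\Gamma_0$ we have $\lambda_2(\Gamma(\xi))=\xi$ and $r_2=T$, so $\nabla\lambda_2\cdot r_2=1$. For $i=1,3$,
$$
\nabla\lambda_i\cdot r_i=D^3(\varphi_0+\psi_2)(r_i,r_i,r_i).
$$
On $\Gamma_0$, the cubic term contributes $(6+O(\e))L$ to this expression, and the other terms do not depend on $L$. We fix $L$ so large that $\nabla\lambda_i\cdot r_i>0$ on $\Gamma_0$ for all $i$.

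Next we glue $\psi_2$ to $\psi_1$. Let $\phi=\psi_2-\psi_1$. Since $\psi_2$ is smooth and $r/\omega(r)\to0$, for small enough $\delta$ we have
$$
|D^2\phi(u)-D^2\phi(u')|\le C\e\,\omega(|u-u'|)
$$
in every ball of radius $2\delta$ centered on $\Gamma_0$. As $\phi$, $D\phi$ and $D^2\phi$ vanish on $\Gamma_0$, in these balls $|D^l\phi|\le C\e\,\delta^{2-l}\omega(\delta)$ for $l\le2$. Let $\chi$ equal $1$ near $\Gamma_0$, be supported in the $\delta$-neighborhood of $\Gamma_0$, and satisfy $|D^l\chi|\le C\delta^{-l}$ for $l\le3$. Then $|D^2(\chi\phi)|\le C\e\,\omega(\delta)$. Between points at distance $r\le\delta$, the increment of $D^2(\chi\phi)$ is at most
$$
C\e\big(\omega(r)+r\,\omega(\delta)/\delta\big)\le C\e\,\omega(r).
$$
Thus $\|\chi\phi\|_{2,\omega}\le C\e$. Let $\psi$ be the product of $\psi_1+\chi\phi$ with a fixed cutoff function, supported in $\Omega_b$ and equal to $1$ for $|u-be_2|\le b/3$. Then $\|\psi\|_{2,\omega}\le C\e$, and $\psi=\psi_2$ near $\Gamma_0$.

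{\sc Step 4.} Let $f=\nabla(\varphi_0+\psi)$. Near $\Gamma_0$, let $\Phi_i^t$ be the flow of the smooth vector field $r_i/(\nabla\lambda_i\cdot r_i)$. The map
$$
\Psi(t_1,t_2,t_3)=\Phi_3^{t_3}\Phi_2^{t_2}\Phi_1^{t_1}(be_2)
$$
is smooth near the segment $\{0\}\times[0,S]\times\{0\}$, and $\Psi(0,t_2,0)=\Gamma(b+t_2)$. Let $\mathcal O=\,]0,\delta'[\,\times\,]0,S[\,\times\,]0,\delta'[$, with $\delta'$ small. Each $t\in\mathcal O$ gives a Lipschitz self-similar solution from $be_2$ to $\Psi(t)$, made of three rarefaction waves. The $i$-th wave occupies an interval of speeds of length $t_i$, so different $t$ give different solutions. It suffices to show that $\Psi$ is not injective on $\mathcal O$.

Let $u_\eta=\Phi_1^\eta(be_2)$, and let $V_\eta(\xi)=\Phi_2^{\xi-\lambda_2(u_\eta)}(u_\eta)$ be the $2$-rarefaction curve through $u_\eta$, parameterized by the speed. It satisfies $(f(V_\eta)-\xi V_\eta)'=-V_\eta$. Put
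$$
W=\partial_\eta V_\eta\big|_{\eta=0},\qquad Z=(A-\xi)W .
$$
Differentiating in $\eta$, we get $Z'=-W$. Since $A$ is symmetric, $Z$ is orthogonal to $T$. On $T^\perp$, the matrix $A-\xi$ has an inverse of norm at most $2$. Hence
$$
|\Pi Z'|=|\Pi W|\le2|Z| .
$$
The vector $\Pi Z'$ is the covariant derivative of $Z$ along the spherical curve $T$. By Step 1 and Gronwall's inequality in a parallel frame,
$$
|Z(b+S)+Z(b)|\le(e^{2S}-1)|Z(b)|<|Z(b)| .
$$
Here $Z(b)$ is a nonzero multiple of $e_1$. Thus $Z_1(b)$ and $Z_1(b+S)$ have strictly opposite signs.

At $\xi=b$ and at $\xi=b+S$ we have $r_i=e_i$ and $Z_1=-(1+\xi)W_1$. Also, $W(\xi)$ differs from $\partial_{t_1}\Psi(0,\xi-b,0)$ by a multiple of $T(\xi)$. At these two points, $\det D\Psi(0,\xi-b,0)$ therefore has the sign of $W_1(\xi)$. By continuity, $\det D\Psi$ takes both signs in $\mathcal O$. The local degree of a continuous injective map on a connected open set is constant, so $\Psi$ is not injective on $\mathcal O$.
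\end{proof}

To conclude, we apply Lemma~\ref{l:block} with $b=4^{-m}$, $m\ge2$, and we choose $\psi=\psi^{(m)}$ with $\|\psi^{(m)}\|_{2,\omega}\le2^{-m}$. The balls $\Omega_{4^{-m}}$ are disjoint and shrink to the origin. Set
$$
\varphi=\varphi_0+\sum_{m\ge2}\psi^{(m)}+\sum_{j=4}^n\Big(\frac{j\,u_j^2}2+\frac{u_j^3}6\Big).
$$
The flux $f=\nabla\varphi$ is of class $C^{1,\omega}$ near $0$, and $Df(0)=\diag(-1,0,1,4,\dots,n)$. The solutions given by Lemma~\ref{l:block}, with $u_j\equiv0$ for $j\ge4$, prove case (1) of Theorem~\ref{t:non}.

\subsection{Systems of two equations}
Here we make a rarefaction curve branch. We write $u=(v,y)$ and fix an integer $p\ge1$ such that $\alpha\le p/(2p+1)$.

{\sc Step 1.} For small $v>0$, set
$$
P(v)=v^{4p+3}\sin(v^{-2p}),\qquad a(v)=-v^p\cos(v^{-2p}),\qquad z(v)=\int_0^vaP' .
$$
Then $P'=O(v^{2p+2})$, $P''=O(v)$, and
$$
z'=p\,v^{3p+2}\big[1+\cos(2v^{-2p})\big]+O(v^{5p+2}),\qquad z''=O(v^{p+1}).
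$$
Integrating the oscillating term by parts, we find $z=\frac p{3p+3}v^{3p+3}(1+O(v^{2p}))$. Let $w(v)=v^{2p+1}$ and $b=P/z$. For small $v>0$,
\begin{equation}\label{e:b}
0<z\le w,\qquad b^{(l)}=O(v^pw^{-l})\quad(l=0,1,2).
\end{equation}
We extend $P,a,z,b$ by zero for $v\le0$, and we put
$$
\sigma(v)=v+P'(v),\qquad Y(v)=\int_0^v(1+z-\sigma)\,a,\qquad \zeta=y-Y(v).
$$
Take $\chi\in C_c^\infty(\R)$ with $\chi(t)=t$ for $|t|\le1$. Let $\phi(v,\zeta)=b(v)w(v)\chi(\zeta/w(v))$ for $v>0$, and $\phi=0$ for $v\le0$. The flux is
$$
f(v,y)=\Big(\frac{v^2}2+\phi(v,\zeta),\ \ \zeta+\frac{\zeta^2}2+\int_0^vt\,Y'(t)\,dt\Big).
$$

{\sc Step 2.} We check the regularity. Let $g$ be one of the functions $Y'$, $\partial_v\phi$, $\partial_\zeta\phi$. It vanishes for $v\le0$. For $v>0$, the definitions and~\eqref{e:b} give $|g|\le Cv^p$ and $|\nabla g|\le Cv^{-p-1}$. Consider two points at distance $r$, and let $v>0$ be the larger of their first coordinates. If $r\ge v^{2p+1}/2$, the increment of $g$ is at most $Cv^p$. Otherwise it is at most $Crv^{-p-1}$. In both cases it is at most $Cr^{p/(2p+1)}$. Therefore $f\in C^{1,\alpha}$ near $0$, and $Df(0)=\diag(0,1)$.

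{\sc Step 3.} Along the curve $\gamma_1(v)=(v,Y(v))$ we have $\zeta=0$, and so $(f\circ\gamma_1)'=v\,\gamma_1'$. Along $\gamma_2(v)=(v,Y(v)+z(v))$ we have $\zeta=z$ and $\phi=P$. Hence
$$
(f\circ\gamma_2)'-\sigma\gamma_2'=\big(0,\ (1+z-\sigma)z'-P'Y'\big)=0 .
$$
Since $\sigma'=1+O(v)$, both curves carry Lipschitz rarefaction waves issuing from the origin.

Choose an arbitrarily small $S>0$ with $\sin(S^{-2p})=0$, and let $u_L=0$, $u_R=\gamma_2(S)$. One solution follows $\gamma_2$, with speed $\xi=\sigma(v)$. Since $b(S)=0$, the first component of $f$ is constant on the line $v=S$. The segment from $\gamma_1(S)$ to $\gamma_2(S)$ thus carries a rarefaction wave with speed $\xi=1+\zeta$. A second solution follows $\gamma_1$ for $0\le\xi\le S$ and this segment for $1\le\xi\le1+z(S)$. The two solutions are Lipschitz continuous and distinct, and their ranges shrink to the origin as $S\to0$. This proves case (2) of Theorem~\ref{t:non}. \qed

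\end{document}
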